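\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\osc}{\operatorname{osc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Persistence of Reeb chords]{The persistence of Reeb chords via a filtered stable Morse number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dimitroglou Rizell and Sullivan which bounds from below the number of Reeb chords between a closed Legendrian and its image under a contact isotopy of small oscillation. We push one Legendrian far along the Reeb flow, so that the ordinary linearized contact homology differential suffices, and we show that a filtered stable Morse number of this differential is monotone along the isotopy. The proof uses no Rabinowitz--Floer complex, bifurcation analysis, DGA homotopies or barcodes.
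\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Consider a contact manifold $Y^{2n+1}$ with a fixed contact form $\alpha$, and write $T_a$ for the time-$a$ Reeb flow. A {\bf Reeb chord} from one Legendrian to another is a flow line $c$ that starts on the first and ends on the second. Its {\bf length} is $\ell(c)=\int_c\alpha$. Let $\Lambda\subset Y$ be a closed Legendrian, and let $\phi^t$, $t\in[0,1]$, be the contact isotopy generated by a compactly supported Hamiltonian $H_t$. The problem is to find chords between $\Lambda$ and $\phi^1(\Lambda)$ when the {\bf oscillation}
\[
\|H_t\|_{\osc}=\int_0^1\big(\max_Y H_t-\min_Y H_t\big)\,dt
\]
is small. The model is Chekanov's theorem on Lagrangian intersections \cite{Chekanov}.

The answer involves the {\bf Chekanov--Eliashberg algebra} $\cA^l(\Lambda)$. This is the free unital algebra on the chords of $\Lambda$ shorter than $l$, with a differential counting holomorphic disks in the symplectization $(\R_\tau\times Y,d(e^\tau\alpha))$. The ground field $\kk$ is $\Z_2$, unless the moduli spaces are oriented by a spin structure on $\Lambda$. An {\bf augmentation} is a graded DGA morphism to $\kk$. For a contractible periodic Reeb orbit $\gamma$, let $|\gamma|$ be the least expected dimension of a space of unparameterized holomorphic planes asymptotic to $\gamma$, before dividing by translation. Let $\hbar\in(0,\infty]$ be the least length of such an orbit with $|\gamma|\le1$.

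We give a new proof of the main theorem of \cite{DRS3}.

\begin{thm}[Main Theorem]
\label{thm:Main}
Let $\Lambda$ be a generic closed Legendrian, with Reeb chords $c_1,c_2,\ldots$ listed by increasing length. Assume that $\cA^l(\Lambda)$ has an augmentation to $\kk$, where $0<l\le\hbar$. If
\[
\|H_t\|_{\osc}<\min\{l,\ell(c_k)\}
\]
and $\phi^1(\Lambda)$ is transverse to the Reeb flow of $\Lambda$, then the number of Reeb chords between $\Lambda$ and $\phi^1(\Lambda)$ is at least
\[
\sum_{i=0}^n\dim H_i(\Lambda;\kk)-2(k-1).
\]
More precisely, there are at least this many pairs $(p,a)\in\Lambda\times\R$ with $T_a(p)\in\phi^1(\Lambda)$ and $\int_0^1\min H_t\,dt\le a\le\int_0^1\max H_t\,dt$.
\end{thm}

\begin{rem}
\label{rem:Conventions}
We spell out the conventions that are implicit in \cite{DRS3}.
\begin{enumerate}
\item Any bound by Betti numbers needs the transversality hypothesis, which is explicit in \cite[Theorem 1.1]{DRS2}. A point of $\Lambda\cap\phi^1(\Lambda)$ counts as a chord of length zero. Generically there is no such point.
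\item Genericity includes the non-degeneracy of the chords of $\Lambda$ and of the periodic orbits. For short contractible orbits this is presupposed by the definition of $\hbar$. For the other orbits it is achieved by a small perturbation of $\alpha$. After slightly decreasing $l$, this does not affect the finitely many transverse chords and rigid disks that enter the statement.
\item If $Y$ is open, we assume that it is tame, so that the algebra is defined: the Reeb flow is complete, and holomorphic disks of bounded energy with asymptotics in a compact set stay over a compact set. Cant's examples \cite{Cant} show that some such condition is necessary.
\end{enumerate}
\end{rem}

For contactizations $P\times\R$, a bound of this type was first obtained in \cite{DRS2}, by following a barcode through the bifurcations of the DGA. An earlier estimate \cite{DRS1} also involved the conformal factor of $\phi^t$. To reach general contact manifolds, the proof in \cite{DRS3} takes four steps. It upgrades concordance maps to stable tame isomorphisms, using DGA homotopies. It builds a Rabinowitz--Floer complex from disks with two positive punctures. It proves the invariance of this complex when a chord shrinks to length zero, which requires classifying the small disks at a double point. Finally, it assembles a piecewise continuous family of complexes and appeals to the barcode argument of \cite[Section 3.4]{DRS2}.

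We need none of these steps. They are replaced by three observations.
\begin{itemize}
\item Chords from $\Lambda$ to $T_N\phi^t(\Lambda)$ of length $N+a$ correspond to chords between $\Lambda$ and $\phi^t(\Lambda)$ of signed length $a$. For large $N$, all the chords that matter are therefore long and point in the same direction. The two Legendrians may still cross, but Stokes' theorem keeps our strips from breaking at a crossing.
\item Near a fixed time we round each length to its limit at that time. A concordance map is then filtered, and it is a quasi-isomorphism on the associated graded complex by Floer's continuation argument, at an energy too small for any bubbling. We need no other invariance statement.
\item We ask how few generators could remain if each action were allowed to rise by at most $w$, the oscillation not yet spent. This number cannot decrease along the isotopy, essentially by its definition. At the start it is estimated by counting linear equations, and at the end it is at most the number of chords.
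\end{itemize}

Several ingredients are borrowed. From \cite{DRS2} we take the idea of transporting the augmentation while lowering its action threshold by the oscillation spent. The large Reeb push-off also appears there, in $P\times\R$, where it keeps the two Legendrians disjoint. Working modulo terms of large energy goes back to Chekanov \cite{Chekanov} and to Fukaya--Oh--Ohta--Ono \cite{FOOO}. The number in the third observation is a filtered, algebraic analogue of the stable Morse number (see \cite{Damian}); we have not seen it used before. The analysis that we quote is listed in Section \ref{sec:Moduli}. It is part of the foundations on which \cite{DRS3} also rests, and we do not reprove it. No result of \cite{DRS1,DRS2,DRS3} is used.

Section \ref{sec:Algebra} defines and estimates the stable Morse number. Section \ref{sec:Complex} constructs the complex of mixed chords and proves its local invariance. Section \ref{sec:Proof} combines the two to prove Theorem \ref{thm:Main}.

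\begin{rem}
Other methods are known in special cases. Oh \cite{Oh} treats oscillations below the length of the shortest chord and orbit, by developing the analysis of perturbed contact instantons. In one-jet spaces, Li \cite{Li} obtains chord estimates from microlocal sheaves, and Cant \cite{Cant} obtains a displacement bound from generating functions.
\end{rem}

\section{Algebraic preliminaries}
\label{sec:Algebra}

All vector spaces in this section are finite-dimensional over $\kk$.

\subsection{Complexes up to an action threshold}

An {\bf action} on a vector space $C$ is a function $a\colon C\to\R\cup\{-\infty\}$ given by $a(\sum r_ix_i)=\max\{a(x_i):r_i\ne0\}$ in some basis, which is then called {\bf compatible}. Only $0$ has action $-\infty$. Set
\[
\gr_rC=\{a\le r\}/\{a<r\},\qquad \gr C=\bigoplus_r\gr_rC.
\]
Any lift of a homogeneous basis of $\gr C$ is a compatible basis. Direct sums carry the maximum of the actions.

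Let $w\ge0$. A linear map $g$ is {\bf filtered} if $a(gx)\le a(x)$ for all $x$, and {\bf $w$-negligible} if $a(gx)<a(x)-w$ for all $x\neq0$. Both conditions can be checked on a compatible basis. A negligible map induces zero on $\gr$, and stays negligible when composed with a filtered map. A filtered map that is bijective on $\gr$ is an action-preserving isomorphism.

\begin{defn}
A {\bf $w$-complex} is a space $C$ with an action and a filtered operator $\partial$ such that $\partial^2$ is $w$-negligible. Thus $\gr C$ is a complex. A {\bf $w$-morphism} is a filtered map $f$ such that $f\partial-\partial f$ is $w$-negligible. It is a {\bf $w$-isomorphism} if $\gr f$ is bijective, and a {\bf $w$-equivalence} if $\gr f$ is a quasi-isomorphism.
\end{defn}

Choose a homogeneous basis of $\gr C$ consisting of pairs $\bar x_j,(\gr\partial)\bar x_j$ and of cycles $\bar z_i$, and lift it. This gives a compatible basis of $C$ of the form
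\begin{equation}
\label{eq:Basis}
x_j,\quad \partial x_j,\quad z_i,\qquad\text{with } a(\partial x_j)=a(x_j),
\end{equation}
in which the number of $z_i$ of action $r$ is $\dim H(\gr_rC)$. We call $C$ {\bf trivial} if $\partial^2=0$ and there are no $z_i$. We call it {\bf minimal} if $\gr\partial=0$. The following splitting is a standard one.

\begin{lem}
\label{lem:Split}
Every $w$-complex is $w$-isomorphic to a sum $M\oplus P$ with $M$ minimal and $P$ trivial.
\end{lem}

\begin{proof}
Take a basis \eqref{eq:Basis}, and redefine $\partial$ to be zero on the vectors $\partial x_j$. This is a $w$-negligible change. The $x_j$ and $\partial x_j$ now span a trivial subcomplex $P$, and $M=C/P$ is minimal. Let $h$ be the filtered map which sends $\partial x_j$ to $x_j$ and kills the other basis vectors. Then $\pi=\partial h+h\partial$ maps $C$ to $P$ and is the identity on $P$. It is a $w$-morphism because $\pi\partial-\partial\pi=h\partial^2-\partial^2h$. Together with the quotient map, it gives the $w$-isomorphism $C\to M\oplus P$.
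\end{proof}

\subsection{A filtered stable Morse number}

Fix a number $E>0$.

\begin{defn}
A {\bf $w$-deformation} of a $w$-complex $C$ consists of a trivial complex $P$ and a second action $a'$ on $C\oplus P$, such that $\partial$ is filtered for $a'$ and
\[
a\le a'\le a+w.
\]
Write $\gr'$ for the graded space associated with $a'$. The {\bf stable Morse number} of $C$ is
\[
\nu_w(C)=\min\sum_{0\le r\le E}\dim H\big(\gr'_r(C\oplus P)\big),
\]
where the minimum is taken over all $w$-deformations.
\end{defn}

The homology is defined because a $w$-negligible map $g$, such as $\partial^2$, strictly decreases $a'$:
\begin{equation}
\label{eq:Strict}
a'(gx)\le a(gx)+w<a(x)\le a'(x).
\end{equation}
Taking $P=0$ and $a'=a$ shows that $\nu_w(C)\le\dim C$.

\begin{lem}[Invariance]
\label{lem:Invariance}
If there is a $w$-equivalence $C\to C'$, then $\nu_w(C)=\nu_w(C')$.
\end{lem}

\begin{proof}
By \eqref{eq:Strict}, a $w$-negligible change of $\partial$ changes neither the set of deformations nor their graded differentials. Hence $w$-isomorphisms preserve $\nu_w$. Adding a trivial summand $Q$ also preserves it. Indeed, a deformation of $C\oplus Q$ is one of $C$, and a deformation of $C$ extends by $a'=a$ on $Q$. By Lemma \ref{lem:Split} we may therefore assume that $C$ and $C'$ are minimal. A $w$-equivalence is then a $w$-isomorphism.
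\end{proof}

\begin{lem}[Monotonicity]
\label{lem:Monotone}
Let $0\le\tilde w\le w$, and let $C$ be a $w$-complex. Let $\tilde a$ be a second action on $C$, with a common compatible basis, such that $\partial$ is filtered for $\tilde a$ and $a\le\tilde a\le a+w-\tilde w$. Let $\widetilde C$ be the subquotient spanned by the basis vectors with $-\tilde w\le\tilde a\le E$. Then $(\widetilde C,\tilde a)$ is a $\tilde w$-complex, and
\[
\nu_w(C)\le\nu_{\tilde w}(\widetilde C).
\]
\end{lem}

\begin{proof}
The first claim follows from $\tilde a(\partial^2x)\le a(\partial^2x)+w-\tilde w<\tilde a(x)-\tilde w$.

Write $C=C_-\oplus\widetilde C\oplus C_+$, where $C_-$ and $C_+$ are spanned by the basis vectors below and above the window. Given a $\tilde w$-deformation $(P,a')$ of $\widetilde C$, extend $a'$ to $C\oplus P$ by using $\tilde a$ on $C_-$ and $\tilde a+\tilde w$ on $C_+$. With $a=\tilde a$ on $P$, we have
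\[
a\le\tilde a\le a'\le\tilde a+\tilde w\le a+w.
\]
It follows that $\partial$ does not increase $a'$ on $C_-$ or on $C_+$. For $x\in\widetilde C\oplus P$, the vector $\partial x$ differs from the differential in $\widetilde C\oplus P$ by an element of $C_-$. This element vanishes if $x\in P$, and otherwise its action is less than $-\tilde w\le a'(x)$. So $(P,a')$ is a $w$-deformation of $C$. The new basis vectors have $a'<0$ or $a'>E$, and do not contribute to the count.
\end{proof}

\begin{lem}[Lower bound]
\label{lem:Bound}
Let $C$ be an $E$-complex with a compatible basis whose actions lie in $[-E,E]$. If at most $q$ basis vectors have non-zero action, then
\[
\nu_E(C)\ge\dim H(\gr_0C)-q.
\]
\end{lem}

\begin{proof}
By Lemmas \ref{lem:Split} and \ref{lem:Invariance} we may assume that $C$ is minimal. Write $C=C_-\oplus V\oplus C_+$ according to the sign of the action, so that $V\cong H(\gr_0C)$. Minimality gives $\partial(C_-\oplus V)\subset C_-$. Moreover $\partial^2$ vanishes on $C_-\oplus V$, since no non-zero vector has action below $-E$.

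Take an optimal deformation $(P,a')$, and a basis \eqref{eq:Basis} of $C\oplus P$ for the action $a'$. Exactly $\nu_E(C)$ of the $z_i$ have $0\le a'\le E$. Each $v\in V$ is uniquely a sum
\[
v=x+\partial y+z,
\]
with $x,y$ in the span of the $x_j$ and $z$ in the span of the $z_i$. Here $a'(z)\le a'(v)\le E$. Impose the following linear conditions on $v$:
\begin{itemize}
\item $a'(z)<0$, which is $\nu_E(C)$ equations;
\item $\partial v=0$, which is $\dim C_-$ equations;
\item $y\in C_-\oplus V\oplus P$, which is $\dim C_+$ equations.
\end{itemize}
It suffices to show that they force $v=0$. The third condition gives $\partial^2y=0$, so the second gives $\partial x=-\partial z$. Hence $a'(x)=a'(\partial x)\le a'(z)<0$, and therefore $a(x+z)<0$. Thus $x+z$ has no component in $V$. Neither has $\partial y$, which lies in $C_-\oplus P$. So $v=0$.
\end{proof}

\section{A complex of mixed Reeb chords}
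\label{sec:Complex}

Fix $\Lambda$ and a finite $l\le\hbar$. Given a second closed Legendrian $K$, a {\bf mixed chord} is a chord from $\Lambda$ to $K$, in this direction. A {\bf pure chord} is a chord from $\Lambda$ to itself or from $K$ to itself. When signs are needed, $K$ carries the spin structure obtained by isotopy from that of $\Lambda$.

\subsection{Rounded lengths and short concordances}
\label{sec:Rounded}

We work near a Legendrian $K_*$, which may have degenerate chords and may meet $\Lambda$. Fix a compact interval $I\subset(0,\infty)$ and numbers $0\le w<\lambda<l$, and assume the following about $K_*$.
\begin{itemize}
\item Only finitely many lengths of mixed chords lie in a neighborhood of $I$. Let $S$ be the set of those in $I$.
\item No pure chord has length in $(w,\lambda]$.
\end{itemize}
Choose $\kappa>0$ so that $5\kappa$ is less than each of the following: $\lambda-w$; $\min I$; the lengths of all pure chords and periodic orbits; the distances between points of $S$; and the distance from $I$ to any mixed length outside $I$. By compactness, every $K$ in a small $C^\infty$-neighborhood $\cU$ of $K_*$ has these two properties.
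\begin{itemize}
\item If the length of a mixed chord $x$ is within $2\kappa$ of $I$, then it is less than $\kappa$ away from a unique point $\ell_*(x)\in S$. We call $x$ a {\bf generator} and $\ell_*(x)$ its {\bf rounded length}.
\item All pure chords are longer than $4\kappa$, and those shorter than $\lambda$ are shorter than $w+\kappa$.
\end{itemize}

Identify a neighborhood of $K_*$ with a neighborhood of the zero section in $(J^1K_*,dz-p\,dq)$, preserving the contact form. Let $K=j^1g$ and $K'=j^1g'$ belong to $\cU$. Fix $\delta>0$ and a smooth function $\beta\colon\R\to[0,1]$ which is $0$ for $\tau\le0$ and $1$ for $\tau\ge\delta$. For $\rho\in[0,1]$ and $R\in[\delta,\infty]$, put
\begin{gather*}
G(\tau,q)=g(q)+\rho\,\big(\beta(\tau)-\beta(\tau-R)\big)\big(g'(q)-g(q)\big),\\
L=\{p=d_qG,\ z=G+\partial_\tau G\}\subset\R\times Y.
\end{gather*}
This is the usual graphical concordance; compare \cite{SabloffTraynor}. It is an exact Lagrangian, since $e^\tau\alpha|_L=d(e^\tau\partial_\tau G)$. For $\rho=1$ and $R=\infty$, it has $K$ at the negative end and $K'$ at the positive end. For $\rho=1$ and finite $R$, it is this concordance followed by the reverse one. For $\rho=0$ it is $\R\times K$.

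We use compatible almost complex structures that are cylindrical on each component of the complement of the {\bf slabs} $\tau\in[0,\delta]\cup[R,R+\delta]$. The pair of Lagrangians $\R\times\Lambda$ and $L$, with such a structure, is a {\bf short concordance}. The two Lagrangians may intersect.

\subsection{The moduli spaces and their compactification}
\label{sec:Moduli}

We consider two kinds of holomorphic disks, each with one positive puncture. A {\bf pure disk} has boundary on one of the two Lagrangians, and its positive puncture is at a pure chord shorter than $\lambda$. A {\bf strip from $x$ to $y$} has a positive puncture at a generator $x$ and a negative puncture at a generator $y$. One of its sides lies on $\R\times\Lambda$ and the other on $L$, and it may have further negative punctures at pure chords. Its {\bf drop} is $\ell_*(x)-\ell_*(y)$.

We quote the following facts, for non-degenerate asymptotics.
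\begin{itemize}
\item[(F1)] \emph{Compactness} \cite{BEHWZ,Abbas}. Disks with fixed asymptotics subconverge to holomorphic buildings. This also holds in compact families of boundary conditions and almost complex structures, and as $R\to\infty$. If the two Lagrangians meet, there is one more possible degeneration, in which an arc joining the two sides shrinks to an intersection point; see \cite{CDGG}.
\item[(F2)] \emph{Transversality} \cite[Section 3, Proposition 3.13]{DRSurgery}, \cite[Appendix B]{Ekholm}. For generic almost complex structures, and in generic one-parameter families, disks with exactly one positive puncture are transversely cut out. In particular, for a fixed generic structure such a disk has index at least $0$ in a concordance, and at least $1$ in a cylindrical level unless it is a trivial strip.
\item[(F3)] \emph{Gluing and signs} \cite{Ekholm,EHK,EES,Karlsson}. Broken disks with transversely cut out components glue uniquely, with coherent signs. Thus the ends of the one-dimensional moduli spaces give the coefficients of $\partial^2$ and $\Phi\partial-\partial\Phi$, where $\partial$ is the DGA differential and $\Phi$ is the concordance map. The trivial concordance induces the identity.
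\item[(F4)] \emph{The two-copy} \cite{Floer}, \cite[Theorem 3.6]{EESabloff}, \cite[Theorem 2.1]{DRLift}. For a positive Morse function $f$ on $\Lambda$, the complex of chords from $j^10$ to $j^1f$ in $J^1\Lambda$, whose differential counts rigid strips in the symplectization, has homology of total dimension $\dim H_*(\Lambda;\kk)$.
\end{itemize}

\begin{lem}
\label{lem:Energy}
Choose $\delta$ small, and then $\cU$ small. The following holds for every short concordance.
\begin{enumerate}
\item Every strip has non-negative drop.
\item Consider a pure disk, a strip from $x$ to $y$ of drop at most $w$, or a building that is a limit of these. It has no nodes, it does not break at an intersection point, and each component has exactly one positive puncture. Every chord in it that joins the two sides is a generator with rounded length in $[\ell_*(y),\ell_*(x)]$. Every pure chord and periodic orbit in it is shorter than $\lambda$.
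\item For strips of drop zero and their limits, no pure chords or periodic orbits occur.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma(\tau)\in[0,2\delta]$ be the total width of the part of the slabs below level $\tau$, and put $\theta=e^{\sigma}\alpha$. On each slab $\theta$ is a constant multiple of $e^\tau\alpha$, and between slabs it is a constant multiple of $\alpha$. So $d\theta$ is non-negative on complex lines. The form $\theta$ vanishes on $\R\times\Lambda$. On $L$ it has the primitive $F=e^\sigma\partial_\tau G$, which vanishes outside the slabs. Choose $\delta$ with $(e^{2\delta}-1)(\max I+\lambda)<\kappa/4$, and then $\cU$ so small that $|F|<\kappa/8$.

Let $u$ be a disk with positive puncture $x$. Cut its domain along an embedded arc or loop $c$. Let $\Sigma$ be the piece that does not contain $x$, and orient $c$ as part of $\partial\Sigma$. Stokes' theorem on the two pieces gives
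\begin{equation}
\label{eq:Stokes}
\sum_{z\in\Sigma}\ell(z)-\frac\kappa2\ \le\ \int_cu^*\theta\ \le\ \ell(x)-\sum_{z\notin\Sigma}\ell(z)+\frac\kappa2,
\end{equation}
where $z$ runs over the negative punctures. In particular, their total length is at most $\ell(x)+\kappa$. For a strip this gives $\ell_*(y)<\ell_*(x)+3\kappa$, which proves (1).

Suppose that $c$ joins the two sides of a strip. Then $\int_cu^*\theta\ge\ell(y)-\kappa/2>3\kappa$, so such arcs cannot shrink to a point.

Suppose next that $c$ converges to a chord or orbit at which the disks break. Then $\int_cu^*\theta$ converges to its length, up to a factor in $[1,e^{2\delta}]$ and a sign. The sign is positive exactly when the piece containing $x$ lies above. The left inequality in \eqref{eq:Stokes} forces the positive sign, since pure chords and orbits are longer than $4\kappa$. A bubble attached at a node would now have no positive puncture, which exactness forbids. So each component has exactly one positive puncture.

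Finally we read off the lengths from \eqref{eq:Stokes}. A chord joining the two sides is directed like $x$, and has length in $[\ell(y)-\kappa,\ell(x)+\kappa]$. It is therefore a generator, with rounded length as claimed. Any pure chord or orbit arising from a strip has length at most
\[
\ell(x)-\ell(y)+\kappa<\ell_*(x)-\ell_*(y)+3\kappa.
\]
This is less than $\lambda$ if the drop is at most $w$. It is $3\kappa$ if the drop is zero, which proves (3). For a pure disk the bound is $\ell(x)+\kappa<w+2\kappa<\lambda$.
\end{proof}

\subsection{The complex and its local invariance}

Call $(K,J)$ {\bf regular} if $K\in\cU$ is disjoint from $\Lambda$, the generators and the pure chords shorter than $\lambda$ are non-degenerate, and $J$ is a generic cylindrical almost complex structure. An {\bf augmentation} $\varepsilon$ for $(K,J)$ is a pair of augmentations, of $\cA^\lambda(\Lambda)$ and of $\cA^\lambda(K)$, both algebras being defined by $J$.

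\begin{defn}
Let $C(K,J,\varepsilon)$ be the vector space spanned by the generators, with action $\ell_*$. If $\ell_*(x)-\ell_*(y)\le w$, let $\langle\partial x,y\rangle$ be the count of strips from $x$ to $y$ with boundary on $\R\times(\Lambda\cup K)$ that are rigid up to translation. Each strip is weighted by the product of the values of $\varepsilon$ on its pure punctures. All other coefficients of $\partial$ are zero.
\end{defn}

By Lemma \ref{lem:Energy}, the weights are defined and $\partial$ is filtered. The complex $\gr C$ counts only strips without pure punctures, so it does not depend on $w$ or $\varepsilon$.

\begin{prop}
\label{prop:Local}
Let $(K,J)$ and $(K',J')$ be regular.
\begin{enumerate}
\item There are DGA morphisms $\Phi\colon\cA^\lambda(K',J')\to\cA^\lambda(K,J)$ and $\Phi\colon\cA^\lambda(\Lambda,J')\to\cA^\lambda(\Lambda,J)$. Each of them requires only the regularity of the pure chords and disks involved.
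\item For any augmentation $\varepsilon$, the space $C(K,J,\varepsilon)$ is a $w$-complex.
\item There is a $w$-equivalence $f\colon C(K',J',\varepsilon\circ\Phi)\to C(K,J,\varepsilon)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the short concordance with $\rho=1$ and $R=\infty$, and a generic almost complex structure equal to $J$ below the slab and $J'$ above it. Let $\Phi$ count rigid pure disks. Let $f$ count rigid strips of drop at most $w$, weighted by $\varepsilon$. By Lemma \ref{lem:Energy}, these counts involve only chords on which the algebras and $\varepsilon$ are defined, and $f$ is filtered.

Consider a moduli space of pure disks, or of strips of drop at most $w$, of index at most $2$ in the cylindrical case and at most $1$ in the concordance. Suppose that a limit building breaks at a periodic orbit. Then some disk component has a negative interior puncture at an orbit $\gamma$, and the part of the building beyond $\gamma$ is topologically a plane. So $\gamma$ is contractible. It is shorter than $\lambda<\hbar$, so this part has index at least $2$. Adding the indices of the disk components contradicts (F2). Together with Lemma \ref{lem:Energy}(2), this shows that only the breakings described in (F3) occur. In particular, the counts are finite and (1) holds.

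For strips, (F3) says that $\partial^2x$ and $(\Phi\partial-\partial\Phi)x$, computed with coefficients in the pure chords, contain no word with mixed letter $y$ when $\ell_*(x)-\ell_*(y)\le w$. Apply $\varepsilon$ to the pure letters. The terms in which $\partial$ acts on a pure letter disappear, because $\varepsilon\circ\partial=0$. The terms in which $\Phi$ acts on pure letters turn $\varepsilon$ into $\varepsilon\circ\Phi$. The intermediate mixed chords are generators with rounded length between those of $y$ and $x$. We conclude that
\[
\langle\partial^2x,y\rangle=0=\langle(f\partial-\partial f)x,y\rangle\qquad\text{whenever }\ell_*(x)-\ell_*(y)\le w.
\]
This proves (2), and shows that $f$ is a $w$-morphism.

The map $\gr f$ counts strips of drop zero. By Lemma \ref{lem:Energy}(3), these have no pure punctures, and can only break into chains of strips of the same kind. So Floer's continuation argument applies unchanged. Let $\bar f$ count the rigid strips of drop zero on the reverse concordance. For $\rho=1$ and large finite $R$, gluing identifies the count of rigid strips of drop zero with $\gr f\circ\bar f$. Now fix $R$, let $\rho$ decrease to $0$, and deform the almost complex structure to $J$, generically and through short concordances. The strips of index $-1$ in this family define a chain homotopy from $\gr f\circ\bar f$ to the identity. Exchanging $K$ and $K'$ treats $\bar f\circ\gr f$.
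\end{proof}

\subsection{The Reeb push-off}

Take $K_*=T_N\Lambda$ with $N>0$. The mixed chords consist of a copy of $\Lambda$, of length $N$, and of one non-degenerate chord for each positive number $N\pm\ell(c_j)$.

\begin{lem}
\label{lem:PushOff}
For every $N>0$ and every regular $(K,J)$ near $T_N\Lambda$, the homology of $\gr_NC$ has dimension $\dim H_*(\Lambda;\kk)$.
\end{lem}

\begin{proof}
Use $I=\{N\}$, $w=0$ and a small $\lambda$, so that no augmentation is needed. By Proposition \ref{prop:Local}, the dimension does not depend on $(K,J)$. It is locally constant in $N$. Indeed, if $N'$ is close to $N$ and $K$ is close enough to $T_{N'}\Lambda$, then the generators and strips for $N$ and for $N'$ are the same. So we may take $N$ as small as we like.

Fix a compact one-jet neighborhood $W$ of $\Lambda$, and let $K=j^1(N+f)$ for a Morse function $f$ that is small compared with $N$. Keep $J$ close to a fixed cylindrical structure. By Stokes' theorem, the part of a strip in $\{|\tau-\tau_0|\le1\}$ has $d(e^{\tau-\tau_0}\alpha)$-area $O(N)$, uniformly in $\tau_0$. If the strip met $\{\tau_0\}\times\partial W$, the monotonicity lemma \cite[Proposition 4.3.1]{Sikorav} would bound this area from below independently of $N$. So for small $N$ all strips stay over $W$. The same is true in $J^1\Lambda$, so the complex is the one in (F4).
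\end{proof}

\section{Proof of Main Theorem \ref{thm:Main}}
\label{sec:Proof}

\subsection{Choosing the isotopy}

We may assume that $l$ is finite and, after reparameterizing time, that $H_t=0$ near $t=0$. For small $\eta>0$ put
\[
m(t)=\int_0^t(\min H_s-\eta)\,ds,\qquad w(t)=\int_t^1(\max H_s-\min H_s+2\eta)\,ds.
\]
Thus $w(t)$ is the oscillation that remains at time $t$, with a small margin. Set $E=w(0)$, and take $\eta$ so small that $E<\min\{l,\ell(c_k)\}$. Choose $N$, not the length of a chord of $\Lambda$, and $B$ so that $N+m(t)+[-2E,2E]\subset[2,B-1]$ for all $t$.

Let $f$ be a $C^\infty$-small Morse function on $\Lambda$, and consider the isotopy
\[
K_t=T_N\,\phi^t\big(j^1(tf)\big),
\]
perturbed generically for $t$ away from $0$. The Reeb flow preserves $\alpha$. Hence, for small $f$ and a small perturbation, the value of $\alpha$ on the velocity of $K_t$ lies in $[\min H_t-\eta,\max H_t+\eta]$.

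From now on we consider only pure chords of length at most $l$ and mixed chords of length in $[1,B]$, together with their continuations. By parametric transversality, the chords of all the $K_t$ with $t>0$ form a one-manifold on which $t$ is a Morse function. Near $t=0$ the chords are explicit. They are the continuations of the non-degenerate chords of $K_0=T_N\Lambda$, and the chords of length $N+tf(q)$ over the critical points $q$ of $f$. This has three consequences.
\begin{itemize}
\item At each time there are only finitely many lengths.
\item For all but finitely many $s$, and for $s=1$, the Legendrian $K_s$ is disjoint from $\Lambda$ and the chords are non-degenerate. Call such times regular.
\item Given $t$ and $\kappa>0$, every chord at a time $s$ sufficiently close to $t$ continues to time $t$, and its length changes by less than $\kappa$ on the way.
\end{itemize}

Consider a family of chords of length $\ell_t$, from $p_t$ to $q_t=T_{\ell_t}(p_t)$. Differentiating gives $\dot\ell_t=\alpha(\dot q_t)-\alpha(\dot p_t)$. So for $t<t'$ we have
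\begin{align}
\label{eq:Pure}
|\ell_{t'}-\ell_t|&\le w(t)-w(t')&&\text{for pure chords},\\
\label{eq:Mixed}
0\le a_{t'}-a_t&\le w(t)-w(t')&&\text{for mixed chords},
\end{align}
where $a_t=\ell_t-N-m(t)$.

\subsection{The induction}

For each $t\in[0,1]$, apply Section \ref{sec:Complex} with
\[
K_*=K_t,\qquad w=w(t),\qquad I=N+m(t)+[-w(t),E],
\]
and with $\lambda_t\in(w(t),l)$ so close to $w(t)$ that no pure chord has length in $(w(t),\lambda_t]$. We also require $5\kappa_t$ to be less than the gaps between all the mixed lengths in $[1,B]$. Choose an open interval $O_t\ni t$ such that, for $s\in O_t$, we have $K_s\in\cU$ and every chord continues to time $t$ with change in length less than $\kappa_t$. The rounded length of a generator is then the length of its continuation. Denote the resulting complexes by $C_t(K_s,J,\varepsilon)$. We subtract $N+m(t)$ from their actions, so that the action is $a_t$ and takes values in $[-w(t),E]$.

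By compactness there are times $0=t_0<s_0<t_1<\cdots<s_{r-1}<t_r=1$ with $s_i\in O_{t_i}\cap O_{t_{i+1}}$ regular. Put $s_r=1$, and choose a generic $J_i$ for each $K_{s_i}$. We construct augmentations $\varepsilon_i$ for $(K_{s_i},J_i)$, with threshold $\lambda_{t_i}$, such that the numbers
\[
n_i=\nu_{w(t_i)}\big(C_{t_i}(K_{s_i},J_i,\varepsilon_i)\big)
\]
satisfy
\begin{equation}
\label{eq:Chain}
\dim H_*(\Lambda;\kk)-2(k-1)\le n_0\le n_1\le\cdots\le n_r.
\end{equation}

\emph{The first inequality.} The map $T_N$ carries the given augmentation of $\cA^l(\Lambda)$ to one of $\cA^l(K_0)$, for the pushed-forward almost complex structure. Pulling back these two augmentations by Proposition \ref{prop:Local}(1) gives $\varepsilon_0$. The generators of non-zero action are the continuations of the chords of length $N\pm\ell(c_j)$ with $\ell(c_j)\le E$. There are at most $2(k-1)$ of them. Lemmas \ref{lem:PushOff} and \ref{lem:Bound} now give the bound on $n_0$.

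\emph{The inductive step.} Write $t=t_i$, $t'=t_{i+1}$ and $K=K_{s_i}$. A pure chord of $K$ shorter than $\lambda_{t'}$ has length at most $w(t')$ at time $t'$. By \eqref{eq:Pure} it has length at most $w(t)$ at time $t$, so it is shorter than $\lambda_t$ on $K$. The same holds for the chords of $\Lambda$, which do not move. Hence $\varepsilon_i$ restricts to an augmentation with threshold $\lambda_{t'}$.

Let $C=C_t(K,J_i,\varepsilon_i)$, and give its generators the second action $\tilde a=a_{t'}$. The differential is filtered for $\tilde a$, because it decreases the true length and rounding is monotone. By \eqref{eq:Mixed}, Lemma \ref{lem:Monotone} applies with $w=w(t)$ and $\tilde w=w(t')$. It gives $n_i\le\nu_{w(t')}(\widetilde C)$.

Again by \eqref{eq:Mixed}, a chord with $a_{t'}\in[-w(t'),E]$ has $a_t\in[-w(t),E]$. So $\widetilde C$ and $C_{t'}(K,J_i,\varepsilon_i)$ have the same generators and the same action. Moreover,
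\[
a_{t'}(x)-a_{t'}(y)\le w(t')\quad\Longrightarrow\quad a_t(x)-a_t(y)\le w(t),
\]
and for such a pair the coefficient $\langle\partial x,y\rangle$ is the same count of strips in both complexes. The two differentials therefore differ by a $w(t')$-negligible map, so the identity is a $w(t')$-isomorphism.

Finally, Proposition \ref{prop:Local} at $K_*=K_{t'}$ provides $\varepsilon_{i+1}$ and a $w(t')$-equivalence
\[
C_{t'}(K_{s_{i+1}},J_{i+1},\varepsilon_{i+1})\longrightarrow C_{t'}(K,J_i,\varepsilon_i).
\]
Lemma \ref{lem:Invariance} gives $\nu_{w(t')}(\widetilde C)=n_{i+1}$. This proves \eqref{eq:Chain}.

\emph{Conclusion.} The number $n_r$ is at most the dimension of the last complex. This is the number of chords from $\Lambda$ to $K_1$ with length in
\[
N+\Big[\int_0^1\min H_t\,dt-\eta,\ \int_0^1\max H_t\,dt+\eta\Big].
\]
The chords from $\Lambda$ to $T_N\phi^1(\Lambda)$ are non-degenerate, and $K_1$ is as close to $T_N\phi^1(\Lambda)$ as we wish. So if $\eta$, $f$ and the perturbation are small enough, $n_r$ is at most the number of chords from $\Lambda$ to $T_N\phi^1(\Lambda)$ of length $N+a$ with $\int_0^1\min H_t\,dt\le a\le\int_0^1\max H_t\,dt$. These correspond bijectively to the pairs $(p,a)$ in the theorem. \qed

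\end{document}
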